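# Two periods suffice: a short proof of the Colombo–Guerra theorem on differential equations in metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombo and Guerra proved that a stable local flow on a complete metric space generates a unique Lipschitz process, provided it satisfies a consistency condition $(C_k)$ for every integer $k$. We give a short proof that treats the Euler polygonal as a continuous function of its step size. Its dyadic limit is unchanged when the step is doubled or tripled, and is therefore constant. The proof uses only $(C_1)$ and $(C_2)$, keeps the original domains, and divides the constant in the tangency estimate by four.

## 1. Setting and statement

Let $(X,d)$ be a complete metric space and $D\subseteq X$ a closed set. Fix $T\ge0$ and $\delta>0$. A *local flow* is a continuous map $F:[0,\delta]\times[0,T]\times D\to X$ such that $F(0,s)u=u$ and, for some constant $K$,
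$$d\big(F(\tau,s)u,\,F(\tau',s)u'\big)\le K\big(d(u,u')+|\tau-\tau'|\big).$$
The set $D$ need not be invariant. We say that a composition of maps $F(\tau,s)$ is *defined at* $u$ if $u$ and all its successive images, including the last, lie in $D$.

For $0\le s\le t\le T$ and $0<h\le\delta$, the *Euler polygonal* from time $s$ to time $t$ with step $h$ is
$$E^h_{t,s}=F(t_N-t_{N-1},t_{N-1})\circ\dots\circ F(t_1-t_0,t_0),\qquad t_j=\min\{s+jh,\,t\}.\tag{1}$$
Here $N$ is any integer greater than $(t-s)/h$. Increasing $N$ only adds identity factors. In [1] this map is written $F^h(t-s,s)$.

Let $D^n_s$ be the set of $u\in D$ at which all the compositions
$$E^{h_n}_{s_n,s_{n-1}}\circ\dots\circ E^{h_1}_{s_1,s_0},\qquad s=s_0\le s_1\le\dots\le s_n\le T,\quad h_i\in(0,\delta],$$
are defined. For $n=2,3$ these are the sets used in [1].

A *process* on a family of sets $D_s\subseteq D$ is a family of maps $P_{t,s}:D_s\to D_t$ with $P_{s,s}=\mathrm{Id}$ and $P_{t,r}P_{r,s}=P_{t,s}$ for $0\le s\le r\le t\le T$.

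Let $\omega:[0,\delta]\to[0,\infty)$ be nondecreasing, with
$$\Omega(h):=\frac1{2\ln2}\int_0^h\frac{\omega(\xi)}{\xi}\,d\xi<\infty\qquad(0<h\le\delta).$$
Consider the following stability and consistency conditions. Each is required only when both of the points being compared are defined.
$$d\big(E^h_{t,s}u,\,E^h_{t,s}v\big)\le L\,d(u,v),\tag{S}$$
$$d\big(F(kh,s+h)F(h,s)u,\;F((k+1)h,s)u\big)\le kh\,\omega(h).\tag{$C_k$}$$

**Theorem.** *Assume* (S), $(C_1)$ *and* $(C_2)$. *Then $P_{t,s}u=\lim_{h\to0}E^h_{t,s}u$ exists for every $u\in D^2_s$. There is a family $(D_s)$ on which $P$ is a process with the following properties.*

**(a)** $D^3_s\subseteq D_s\subseteq D^2_s$.

**(b)** *For $u\in D_s$, $u'\in D_{s'}$, $t\in[s,T]$ and $t'\in[s',T]$,*
$$d(P_{t,s}u,P_{t',s'}u')\le K|t-t'|+LK|s-s'|+L\,d(u,u').$$

**(c)** *For $u\in D_s$ and $0<\tau\le\min\{\delta,T-s\}$,*
$$\frac1\tau\,d\big(P_{s+\tau,s}u,\,F(\tau,s)u\big)\le\frac{L}{2\ln2}\int_0^\tau\frac{\omega(\xi)}\xi\,d\xi .$$

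**(d)** *$P$ is the only process on $(D_s)$ satisfying* (c), *even if the right side of* (c) *is replaced by an arbitrary function $\eta(\tau)$ that tends to $0$ with $\tau$.*

## 2. Previous results and what is new

The main theorem of Colombo and Guerra [1, Theorem 2.5] asserts the existence and uniqueness of such a process. It assumes (S) and $(C_k)$ for **all** $k$, and has the constant $2L/\ln2$ in (c). It is thus contained in the theorem above. Their proof adapts the treatment of Lie–Trotter products by Kühnemund and Wacker [2], and their result extends that of Colombo and Corli [3]. Later work such as [4] quotes the theorem from [1], and I know of no other proof.

The sewing lemmas of [5, 6, 7] are closely related, but do not apply under these hypotheses. They assume a consistency estimate at every intermediate time, with a power rate in the noncommutative case. The short point-removal proof in [7] also uses stability along arbitrary partitions, which (S) does not provide.

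The proof in [1] has four stages.

1. Compare the steps $h$ and $kh$, for every $k$ (Lemmas 4.1 and 4.2).
2. Construct a limit along the steps $2^{-j}(t-s)$ and prove that it is jointly continuous in $(t,s,u)$ (Lemma 4.3 and Corollary 4.4).
3. Prove convergence along all steps (Proposition 4.6). This uses two auxiliary meshes, a second dyadic summation, stage 1 with $k=\lfloor (t-s)/h\rfloor\to\infty$, and an iterated limit.
4. Prove the process law for commensurable time intervals and extend it by continuity (Lemma 4.8).

The new idea is to fix $t,s,u$ and let the step vary continuously. The dyadic limit is then a continuous function of $\ln h$ with periods $\ln2$ and $\ln3$, so it is constant. This observation replaces stage 3 and makes the joint continuity in stage 2 unnecessary. Stage 1 is needed only for $k=2,3$. We also obtain the process law directly for all times. As a by-product, the conditions $(C_k)$ with $k\ge3$, which [1, Remark 4.5] regards as necessary, can be dropped. Section 4 shows that this strictly weakens the hypothesis.

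Some ingredients are borrowed. Telescoping and dyadic summation are standard and appear in [1, 5]. The choice of the sets $D_s$ and the proof of (a) follow [1]. The principle that the two scales 2 and 3 determine all scales is familiar from Lévy's characterization of stable laws [8, Chapter VI]. The only outside fact used below is that $\mathbb Z\alpha+\mathbb Z\beta$ is dense in $\mathbb R$ when $\alpha/\beta$ is irrational.

## 3. Proof

### Two lemmas

**Lemma 1 (two periods).** *Let $g:(0,\delta]\to X$ be continuous, and let $R:(0,\delta]\to[0,\infty)$ tend to $0$ at $0$. Suppose that*
$$d\big(g(2h),g(h)\big)\le R(2h)-R(h)\quad(0<2h\le\delta),\qquad \lim_{h\to0}d\big(g(3h),g(h)\big)=0.$$
*Then $\lim_{h\to0}g(h)$ exists.*

*Proof.* Summing the first hypothesis gives
$$d\big(g(2^{-i}h),g(2^{-j}h)\big)\le R(2^{-i}h)\qquad(j\ge i,\ \ 2^{-i}h\le\delta).$$
So $G(h)=\lim_j g(2^{-j}h)$ exists for all $h>0$, uniformly on bounded sets. Hence $G$ is continuous, and $d(g(h),G(h))\le R(h)$ for $h\le\delta$.

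We have $G(2h)=G(h)$ by construction, and $G(3h)=G(h)$ by the second hypothesis. The continuous function $x\mapsto G(e^x)$ therefore has periods $\ln2$ and $\ln3$. Their ratio is irrational, so $G$ is a constant $p$. Thus $d(g(h),p)\le R(h)\to0$. ∎

We record three direct consequences of the definitions.

**(E1)** $E^h_{t,s}=E^h_{t,r}E^h_{r,s}$ if $s\le r\le t$ and $r-s$ is an integer multiple of $h$.

**(E2)** For $u\in D^1_s$, the point $E^h_{t,s}u$ is $K$-Lipschitz in $t$ and continuous in $h$. Indeed, between consecutive grid times it follows a single curve $\tau\mapsto F(\tau,r)v$. For $h$ bounded away from $0$, one value of $N$ serves in (1), and each $t_j$ is continuous in $h$.

**(E3)** $E^h_{t,s}D^{n+1}_s\subseteq D^n_t$, and in particular $D^{n+1}_s\subseteq D^n_s$. Each $D^n_s$ is closed: since $D$ is closed and $F$ is continuous, any given composition is defined on a closed set, and $D^n_s$ is an intersection of such sets.

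**Lemma 2 (telescoping).** *Assume* (S). *Let $0<h\le\delta$, and let $r_j=s+jh\le T$ and $x_j\in D^1_{r_j}$ for $0\le j\le n$. Then*
$$d\big(E^h_{r_n,s}x_0,\,x_n\big)\le L\sum_{j=0}^{n-1}d\big(F(h,r_j)x_j,\,x_{j+1}\big).$$

*Proof.* The points $y_j=E^h_{r_n,r_j}x_j$ run from $E^h_{r_n,s}x_0$ to $x_n$. For $j<n$ we have $y_j=E^h_{r_n,r_{j+1}}F(h,r_j)x_j$. So (S) gives $d(y_j,y_{j+1})\le L\,d(F(h,r_j)x_j,x_{j+1})$. Sum over $j$. ∎

### Doubling and tripling the step

Fix $s\le t$ and $u\in D^2_s$, and put $g(h)=E^h_{t,s}u$. Let $m\in\{2,3\}$ and $0<mh\le\delta$. Write $t-s=nmh+\rho$ with $n$ an integer and $0\le\rho<mh$. We claim that
$$d\big(g(mh),g(h)\big)\le\frac{m-1}{2}\,L(t-s)\,\omega(h)+2K\rho.\tag{2}$$

For $0\le j\le n$, put $r_j=s+jmh$ and $x_j=E^h_{r_j,s}u$. By (E3), $x_j\in D^1_{r_j}$. Let $j<n$. If $m=2$, then $(C_1)$ says that
$$d\big(F(2h,r_j)x_j,\,x_{j+1}\big)\le h\,\omega(h).$$
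If $m=3$, let $z=F(2h,r_j+h)F(h,r_j)x_j$. This is defined because $F(h,r_j)x_j=E^h_{r_j+h,s}u\in D^1_{r_j+h}$. By $(C_2)$ and $(C_1)$,
$$d\big(F(3h,r_j)x_j,\,x_{j+1}\big)\le d\big(F(3h,r_j)x_j,\,z\big)+d(z,x_{j+1})\le 2h\,\omega(h)+h\,\omega(h).$$
In both cases the bound equals $\frac{m-1}2\,mh\,\omega(h)$. Lemma 2 with step $mh$ gives
$$d\big(E^{mh}_{r_n,s}u,\,E^h_{r_n,s}u\big)\le\frac{m-1}2\,L(t-s)\,\omega(h).$$
Between times $r_n$ and $t$, each polygonal moves by at most $K\rho$, by (E2). This proves (2).

### Convergence and tangency

Since $\omega$ is nondecreasing, $\frac12\omega(h)\le\Omega(2h)-\Omega(h)$. In particular $\omega(h)\to0$ as $h\to0$. By (E2) and (2), Lemma 1 applies to $g$ with
$$R(h)=L(t-s)\,\Omega(h)+4Kh.$$
Hence $P_{t,s}u=\lim_{h\to0}E^h_{t,s}u$ exists for all $u\in D^2_s$. By (S) and (E2), it is $L$-Lipschitz in $u$ and $K$-Lipschitz in $t$. Clearly $P_{s,s}u=u$.

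Suppose that $\tau=t-s\in(0,\delta]$, so that $g(\tau)=F(\tau,s)u$. Apply (2) with $m=2$ and $h=2^{-j}\tau$, for which $\rho=0$, and sum over $j\ge1$:
$$d\big(F(\tau,s)u,\,P_{s+\tau,s}u\big)\le L\tau\sum_{j\ge1}\tfrac12\,\omega(2^{-j}\tau)\le L\tau\,\Omega(\tau).$$
This is (c), on all of $D^2_s$.

### The process

Set
$$D_s=\{u\in D^2_s:\ P_{t,s}u\in D^2_t\text{ for all }t\in[s,T]\}.$$
If $u\in D^3_s$, then every $E^h_{t,s}u$ lies in the closed set $D^2_t$, and so does the limit $P_{t,s}u$. This proves (a).

Let $u\in D_s$ and $s<r\le t$, and put $v=P_{r,s}u\in D^2_r$. For $h=(r-s)/n\le\delta$, (E1) and (S) give
$$d\big(E^h_{t,s}u,\,E^h_{t,r}v\big)\le L\,d\big(E^h_{r,s}u,\,v\big).$$
Letting $n\to\infty$ yields $P_{t,s}u=P_{t,r}v$. In particular $P_{t,r}v\in D^2_t$ for all $t\in[r,T]$, so $v\in D_r$. The case $r=s$ is trivial. Thus $P$ is a process on $(D_s)$.

For (b), assume by symmetry that $s\le s'$. Then
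$$\begin{aligned}
d(P_{t,s}u,P_{t',s'}u')&\le d(P_{t,s}u,P_{t',s}u)+d(P_{t',s'}P_{s',s}u,\,P_{t',s'}u')\\
&\le K|t-t'|+L\big(K(s'-s)+d(u,u')\big).
\end{aligned}$$

For (d), let $Q$ be a process on $(D_s)$ satisfying (c) with right side $\eta(\tau)$. Let $u\in D_s$ and $t>s$. Lemma 2, with $h=(t-s)/n\le\delta$ and $x_j=Q_{s+jh,s}u$, gives
$$d\big(E^h_{t,s}u,\,Q_{t,s}u\big)\le L(t-s)\,\eta(h).$$
Letting $n\to\infty$ yields $Q_{t,s}u=P_{t,s}u$. The theorem is proved. ∎

## 4. Two remarks on the hypotheses

These remarks are not used in the proof.

**The new hypothesis is strictly weaker.** Take $X=D=\mathbb R$, $T=\delta=1$, and
$$F(\tau,s)u=u+\tau^2b(s),\qquad b(s)=\frac1{\ln(e/s)},\quad b(0)=0.$$
This is a local flow, and (S) holds with $L=1$. Since $0\le b\le1$, the left side of $(C_k)$ is
$$h^2\,\big|k^2b(s+h)-k(k+2)b(s)\big|\le k(k+2)h^2.$$
So $(C_1)$ and $(C_2)$ hold with $\omega(h)=4h$.

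Suppose that all the $(C_k)$ held with one function $\omega$. Taking $s=0$, $h\le\frac14$ and $k=\lceil1/(2h)\rceil$ would give $\omega(h)\ge kh\,b(h)\ge b(h)/2$. Then $\int_0^1\omega(h)\,dh/h=\infty$. So this flow satisfies our hypotheses but not those of [1].

**The second period cannot be dropped.** Colombo and Guerra [1, §2.1] show that (S) and $(C_1)$ alone do not suffice. Their example is $F(\tau,s)u=f(\tau)u$ on $[0,1]$, where $f>0$, $f(2\tau)=f(\tau)^2$, and $f(\tau)^{1/\tau}$ is not constant. For this flow, the dyadic limit in the proof of Lemma 1 is
$$G(h)=f(h)^{(t-s)/h}\,u.$$
When $t>s$ and $u\ne0$, this is a nonconstant function of $\ln h$ with period $\ln2$. The only role of $(C_2)$ is to exclude this oscillation.
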